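\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\m{{\mathfrak m}}\def\f{{\mathfrak f}}\def\dd{{\mathfrak d}}
\def\MM{{\mathcal M}}\def\JJ{{\mathcal J}}
\def\sU{{\mathsf U}}\def\sD{{\mathsf D}}\def\sT{{\mathsf T}}
\def\sH{{\mathsf H}}\def\sM{{\mathsf M}}\def\sE{{\mathsf E}}

\title[Integral Lagrangian Floer theory by cobordism]
{Integral Lagrangian Floer theory by cobordism:\\ the spherically positive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Fukaya, Oh, Ohta and Ono that a compact Lagrangian submanifold of a spherically positive symplectic manifold has a unital filtered $A_\infty$ algebra over $\Z_2$, and over $\Z$ in the relatively spin case. The proof includes invariance, functoriality and the comparison with the rational theory. The operations are defined formally on a complex of fiber products. The only numbers needed are counts of zero dimensional spaces. They are obtained from Sard's theorem, one space at a time, and are made consistent by inserting cobordisms in collars.
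\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove the main theorem of Fukaya, Oh, Ohta and Ono \cite{FOOO13} on Lagrangian Floer theory with coefficients in $\Z_2$ and $\Z$. Fix a compact Lagrangian submanifold $L$ of a compact or tame symplectic manifold $(M,\omega)$.

\begin{defn}
An $\omega$-compatible almost complex structure $J$ is \emph{spherically positive} if $c_1(M)[v]>0$ for each nonconstant $J$-holomorphic sphere $v$. Such structures form a space $\JJ^{c_1>0}$.
\end{defn}

The Novikov ring $\Lambda^R_{0,\rm nov}$ consists of the sums $\sum a_iT^{\lambda_i}e^{\mu_i}$ with $a_i\in R$, $\mu_i\in\Z$ and $0\le\lambda_i\to\infty$, where $\deg e=2$. For nonorientable $L$, whose Maslov indices may be odd, we allow $\mu_i\in\frac12\Z$.

\begin{theorem}[{\cite[Theorem 1.1]{FOOO13}}]\label{main}
Let $J\in\JJ^{c_1>0}$. Let $R=\Z_2$, or let $R=\Z$ with $L$ relatively spin and $H(L;\Z)$ torsion free.
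\begin{enumerate}
\item The $J$-holomorphic discs define a filtered $A_\infty$ structure $\m^J$ on $H^*(L;\Lambda^R_{0,\rm nov})$. Its isomorphism class is determined by the component of $J$ in $\JJ^{c_1>0}$.
\item A symplectic diffeomorphism $\psi:(M,L)\to(M',L')$ induces an isomorphism $\psi_*$ from $\m^J$ to $\m^{\psi_*J}$. The homotopy class of $\psi_*$ is invariant under isotopies of $\psi$, and $(\psi\circ\psi')_*=\psi_*\circ\psi'_*$.
\item The class $PD[L]$ is a unit of $\m^J$, and $\psi_*$ is unital.
\item For $R=\Z$, extension of coefficients to $\Q$ gives an algebra unitally homotopy equivalent to that of \cite[Theorem A]{FOOO09}.
\end{enumerate}
\end{theorem}

\begin{rem}
We read these statements as they are proved in \cite{FOOO09,FOOO13}. Components are defined by smooth, uniformly tame paths. The equality in (2) is one of homotopy classes, and for an isotopy $\psi_t$ the two targets are identified along the path $\psi_{t*}J$. Over $\Z$, the map $\psi$ preserves relative spin structures.
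\end{rem}

The proof in \cite{FOOO13} uses singular chains. It must therefore triangulate, in every dimension, zero sets of sections that are not transversal along the orbifold locus. This is achieved with normal bundles of stacks, systems of tubular neighborhoods and conical perturbations. The perturbations can be made compatible only below an energy bound, so the algebra and its invariance are obtained as limits of $A_{n,K}$ structures. The unit needs another geometric construction.

We keep the basic observation of \cite{FOOO13}: spherical positivity puts the orbifold locus in virtual codimension two. The rest is replaced as follows.
\begin{itemize}
\item Only spaces of dimension at most one are perturbed. There a generic single valued section misses the orbifold locus, so nothing has to be triangulated.
\item Perturbations of different spaces are never matched. We replace one space by a cobordant manifold, and insert the cobordism into a collar wherever that space occurs in a boundary. No energy bound is needed.
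\item The $A_\infty$ relations hold tautologically on a free module of fiber products. The same construction on $L\times[0,1]$ and $L\times D^2$ gives all the invariance statements.
\item The unit is obtained by algebra.
\end{itemize}
We also prove the codimension estimate itself by a brief Riemann--Roch computation.

The closest later work is that of Rabah \cite{Ra24,Ra26}, who constructs integral $A_\infty$ algebras and bimodules for relatively spin Lagrangians in any closed symplectic manifold. That more general setting requires global Kuranishi charts, equivariant smoothing, and the normally polynomial perturbations of Fukaya--Ono \cite{FO01} and Bai--Xu \cite{BX}. None of these is used here.

Several of our ingredients have earlier sources. Joyce \cite{Jo} proposed using Kuranishi spaces themselves as chains. Trees of discs and flow lines appear in \cite{BC,FOOOcan}, and the homotopy we use is that of Harvey and Lawson \cite{HL}. Theorem \ref{count} has the form of Pardon's master equation \cite{Pa}, and its proof is in the spirit of the bordism theory of flow categories \cite{AB}. The normalization of units adapts \cite{La,Se,DL}, and the final limit argument goes back to Sullivan \cite{Su}.

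The results we quote are stated in Sections \ref{review}, \ref{discs}, \ref{words} and \ref{rational}. They concern Kuranishi structures, Morse theory and homological algebra, and none produces integral counts. No result of \cite{FOOO13} is used. Multisections and singular chains enter only in Section \ref{comparison}, because the algebra in (4) is defined by them.

\section{Kuranishi structures and $A_\infty$ algebras: review}\label{review}

\subsection{Kuranishi structures}
A \emph{K-space} is a compact space with a Kuranishi structure with corners and tangent bundle \cite{FOOO20}. Each point $p$ has a chart $(V,E,\Gamma,s)$, with $\Gamma$ the isotropy group of $p$, and the charts of nearby points embed into it. These embeddings preserve isotropy groups. Along the zero set, $ds$ identifies the normal bundle of the smaller chart with the quotient of the obstruction bundles. So the virtual representation $T_pV-E_p$ does not change when a chart is enlarged. Since nearby charts need only be smaller, we may use larger charts on a closed subset and smaller ones on its complement.

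Dimension means virtual dimension. A \emph{face} is a union of components of a normalized corner. A K-space is \emph{regular} if its isotropy groups are trivial and its Kuranishi maps are transversal to zero on all strata. It is then a manifold with corners, and is empty if its dimension is negative. For $R=\Z$ all K-spaces are oriented. For $R=\Z_2$ orientations and signs are ignored. We use two general facts.

\begin{enumerate}
\item[(K1)] \cite[Chapters 3, 5, 11]{FOOO20} A K-space $X$ has a good coordinate system. This is a finite, partially ordered family of orbifold charts $(U_a,E_a,s_a)$ covering $X$, with coordinate changes from open subsets of $U_a$ to $U_b$ for $a\le b$. The glued space is Hausdorff, each $U_a$ injects into it, and charts with a common point are related there by a coordinate change. After shrinking, the original chart at $p$ embeds compatibly in each $U_a$ containing $p$.
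\item[(K2)] \cite[Chapters 4, 17]{FOOO20} Fiber products along maps that are weakly submersive on each stratum are K-spaces. Attaching $F\times[0,1]^m$ along each face $F$ of codimension $m$ gives a K-space with collars. This \emph{outer collaring} commutes with direct products and with passage to faces.
\end{enumerate}

\subsection{Filtered $A_\infty$ algebras}
Let $G\subset\R_{\ge0}\times\Z$ be a monoid of pairs $\beta=(\omega(\beta),\mu(\beta))$. We assume that it has finitely many elements below each energy, and only $0$ at energy zero. A gapped filtered $A_\infty$ algebra is given by a free graded module $A$ and operations $\m_{k,\beta}$, $\beta\in G$, with $\m_{0,0}=0$, such that the $\m_k=\sum T^{\omega(\beta)}e^{\mu(\beta)/2}\m_{k,\beta}$ satisfy the $A_\infty$ relations. It is \emph{minimal} if $\m_{1,0}=0$. The \emph{linear part} of a homomorphism $\f$ is $\f_{1,0}$, and $\f$ is \emph{strict} if it has no other component.

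Choose $c$ with $c\,\omega(\beta)\ge3$ for all $\beta\ne0$, and give a component of type $(k,\beta)$ the \emph{weight} $k-1+c\,\omega(\beta)$. Weights add under composition, and only finitely many types lie below a given bound. The operation $\m_{1,0}$ has weight $0$, the operation $\m_{2,0}$ has weight $1$, and all others have weight at least $2$.

The following hold over $\Z$, $\Z_2$ and $\Q$; see \cite[Theorems 4.2.45, 5.4.2]{FOOO09} and \cite{FOOOcan}. Their proofs use neither finite generation nor bounds on degrees.
\begin{enumerate}
\item[(A1)] Let $(i,p,h)$ be a contraction of $(A,d=\m_{1,0})$ onto a free complex $C$, so that $pi=1$ and $1-ip=dh+hd$. Then $C$ inherits a structure, and $i,p$ extend to homotopy inverse homomorphisms $\mathfrak i,\mathfrak p$. Each component of the structure, of $\mathfrak i$ and of $\mathfrak p$ is a finite sum of composites of $i,p,h$ and operations of $A$, of the same total weight.
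\item[(A2)] A homomorphism whose linear part is a quasi-isomorphism is a homotopy equivalence. If both algebras are minimal, it is an isomorphism.
\end{enumerate}
A homotopy from $\f$ to $\f'$ is a homomorphism $(\f,\eta,\f')$ into the path algebra $A'\oplus A'[-1]\oplus A'$ of the target. With Koszul signs understood, its middle equation is
\begin{equation}\label{homotopy}
\f'-\f=\sum\m'(\f,\dots,\f,\eta,\f',\dots,\f')+\sum\eta(\dots,\m(\dots),\dots).
\end{equation}

\section{The main technical result}

\begin{defn}
A K-space $X$ is \emph{positive} if, for every point $p$ and every nontrivial subgroup $\Gamma'$ of its isotropy group,
\begin{equation}\label{positive}
\dim(T_pV)^{\Gamma'}-\dim E_p^{\Gamma'}\le\dim X-2 .
\end{equation}
\end{defn}

This condition is independent of the chart and is open within a chart. It passes to faces and collars. It also passes to products and to fiber products over manifolds, since a nontrivial subgroup of $\Gamma_1\times\Gamma_2$ has a nontrivial projection.

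\begin{defn}
A \emph{system} is a set of K-spaces, called \emph{cells}, with the following structure.
\begin{enumerate}
\item Each face of a cell is identified with a disjoint union of direct products of cells, compatibly with passage to deeper faces.
\item The factors of such a product are the vertices of a tree. Each normal direction is \emph{incident} to one factor or to two adjacent factors. Leaving the face in that direction replaces these factors by a single cell, of which their product is a boundary face. The other factors and incidences are unchanged.
\item Each cell $X$ has finite \emph{height}. This is the greatest length of a chain $X=X_0,X_1,\dots$ in which $X_{i+1}$ is a factor of a nonempty proper face of $X_i$.
\end{enumerate}
A \emph{subsystem} is a subset containing the factors of the nonempty faces of its members.
\end{defn}

\begin{theorem}\label{count}
For a system of positive cells, a list of choices that we call a \emph{regularization} assigns a number $\#X\in R$ to each cell, with these properties.
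\begin{enumerate}
\item[(i)] If $\dim X\ne0$, then $\#X=0$. If $X$ is regular of dimension zero, then $\#X$ is its signed number of points.
\item[(ii)] For each cell $Y$ of dimension one,
\begin{equation}\label{stokes}
\sum_{F}\pm\prod_{X\text{ a factor of }F}\#X=0 .
\end{equation}
Here $F$ runs over the boundary faces of $Y$, and the sign compares the boundary and product orientations.
\item[(iii)] A regularization of a subsystem extends to the whole system, without changing its counts.
\end{enumerate}
\end{theorem}

The proof occupies the next two sections.

\section{Single valued perturbation of one K-space}

\begin{lem}\label{one}
Let $X$ be a positive K-space.
\begin{enumerate}
\item[(a)] Suppose that $\dim X\le0$ and $\partial X=\emptyset$. Then there are a positive K-space $W$, a regular K-space $Z$ and a weak submersion $\tau:W\to[0,1]$, such that $W$ is a product with fiber $X$ near $\tau=0$ and with fiber $Z$ near $\tau=1$.
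\item[(b)] Suppose that $\dim X=1$ and $\partial X$ is regular. Then the signed number of points of $\partial X$ is zero in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a good coordinate system. Choose compact sets $K_a\subset\operatorname{Int}K'_a$ and $K'_a\subset U_a$ so that the interiors of the $K_a$ cover $X$. Write $|K|\subset|K'|$ for their unions. A \emph{section} will be a family of smooth sections of the $E_a|_{K'_a}$ that agree under coordinate changes.

\emph{Step 1: a finite dimensional space of sections.}
Let $x\in X$ be a nonregular point. The indices $a$ with $x\in K'_a$ form a chain. Near $x$, the corresponding charts are nested $\Gamma_x$-invariant submanifolds $V_a$ of the largest one, $V$. By the Hausdorff property, a small neighborhood of $x$ in $|K'|$ lies in $V/\Gamma_x$ and meets no other $K'_a$. Extend the smallest obstruction bundle successively over the $V_a$. This gives an invariant bundle $E_0$ on $V$ with $E_0|_{V_a}\subset E_a$. By the tangent bundle condition, $ds_a$ maps onto $E_a/E_0$ at $x$.

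Choose linear coordinates on $V$ and an equivariant trivialization of $E_0$. The equivariant polynomial maps $V\to E_0$ of degree less than $|\Gamma_x|$ take every value in $E_0^{\Gamma_y}$ at each point $y$. Indeed, multiply the desired value by a polynomial that is $1$ at $y$ and $0$ on the rest of its orbit, and average. Multiplying these maps by an invariant cutoff function equal to $1$ near $x$, and extending by zero, gives sections.

The nonregular points form a compact set disjoint from $\partial X$. Cover it by finitely many small neighborhoods of this kind, and let $\mathcal V$ be the span of the resulting sections. We choose their supports away from $\partial X$.

\emph{Step 2: the zero set.}
For small $\nu\in\mathcal V$, the zero set $Z_\nu$ of $s+\nu$ in $|K|$ is compact and close to $X$. We claim that near any of its points $y\in K_a$ it is the full zero set of $s_a+\nu$ in $U_a$.

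By compactness, it suffices to check this near a point $x\in X$. Consider two charts $V_a\subset V_b$ with $x\in K_a\cap K_b$. Along $V_a$ the section $s_b+\nu$ takes values in $E_a$. Modulo $E_a$, its derivative normal to $V_a$ is invertible when $\nu$ is small. By the implicit function theorem, its zeros near $x$ lie in $V_a$. So all these charts have the same zeros near $x$. Since $x$ is interior to some $K_a$, these zeros belong to $|K|$. This proves the claim.

\emph{Step 3: Sard's theorem.}
Near regular points of $X$, the set $Z_\nu$ is regular for all small $\nu$. Let $y\in K_a$ be a zero in one of the neighborhoods of Step 1, with isotropy group $\Gamma'$. The map
\[
V_a^{\Gamma'}\times\mathcal V\to E_a^{\Gamma'},\qquad(y,\nu)\mapsto s_a(y)+\nu(y)
\]
is a submersion there. Varying $y$ covers $(E_a/E_0)^{\Gamma'}$, and varying $\nu$ covers $E_0^{\Gamma'}$. Hence, for generic small $\nu$, the section $s_a+\nu$ is transversal to zero in $E_a^{\Gamma'}$ on the locus with isotropy group exactly $\Gamma'$. For $\Gamma'\neq1$, \eqref{positive} shows that its zero set has dimension at most $\dim X-2<0$. Thus $Z_\nu$ is regular. In case (b) it is a compact one dimensional manifold with boundary $\partial X$, which proves (b).

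\emph{Step 4: the cobordism.}
Let $\rho:[0,1]\to[0,1]$ be smooth, with $\rho=0$ on $[0,\frac13]$ and $\rho=1$ on $[\frac23,1]$. Put
\[
W=\{(y,t)\in|K|\times[0,1]\mid s(y)+\rho(t)\nu(y)=0\},\qquad\tau(y,t)=t.
\]
For $t<\frac14$ use the original charts of $X$ times an interval. For $t\ge\frac14$ use a neighborhood in $U_a\times[0,1]$, with $a$ the largest index such that $y\in K_a$. These are charts by Step 2. Nearby points receive smaller charts because the $K_a$ are closed. Positivity holds because it is an open condition and $\nu$ is small.
\end{proof}

\section{Inserting cobordisms in collars: proof of Theorem \ref{count}}\label{insert}

Replace all cells by their outer collarings, with collars of width $1$. Heights will always refer to the original system. We modify the system in steps $j=0,1,\dots$, keeping all cells positive. Before step $j$, the collars have width $2^{-j}$, and every cell of height less than $j$ and dimension at most zero is regular.

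Call a cell \emph{active} if it has height $j$ and dimension at most zero. A boundary face of an active cell $X$ has negative dimension. It therefore has a factor of negative dimension and smaller height, which is by now empty. So $X$ has no boundary, and we may choose $W_X$ by Lemma \ref{one}(a). If $X$ is already regular, take $W_X=X\times[0,1]$. The list of all the $W_X$ is the regularization.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2^{-j-1}]$ and vanishes near $[2^{-j},\infty)$. Each cell $Y$ is the union of pieces
\[
F^\circ\times[0,2^{-j})^I .
\]
Here $F=\prod_vX_v$ is a face, possibly $Y$ itself, $I$ is its set of normal directions, and $F^\circ$ is the complement of its own collars. For each active factor $X_v$ put
\begin{equation}\label{tau}
\tau_v(t)=\prod_{e\in I\text{ incident to }v}\chi(t_e).
\end{equation}
Over the point $t\in[0,2^{-j})^I$, replace each active factor $X_v$ by the fiber of $W_{X_v}$ over $\tau_v(t)$. The new piece is a fiber product along the maps $\tau$. These are weak submersions and are products near their ends, so the new piece is again a positive Kuranishi space.

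The new pieces fit together. Let $t_e$ approach $2^{-j}$, so that we pass to the piece of a larger face. An active factor incident to $e$ has $\tau_v=0$ there and is unmodified. Any other active factor remains a factor with the same incident directions, so its $\tau_v$ is unchanged. The factor created by leaving the face has nonempty boundary, so it is not active. Hence the two prescriptions agree on an open overlap.

For $t_e\le2^{-j-1}$ nothing depends on $t_e$. Setting $t_e=0$ in \eqref{tau} gives the same prescription applied separately to the factors of that boundary face. So the new cells form a system with collars of width $2^{-j-1}$. An active cell has been replaced by its regular end $Z$, since the empty product \eqref{tau} equals $1$. Empty cells remain empty, and cells of height less than $j$ are unchanged. This completes step $j$.

A cell of height $j$ does not change after step $j$. In the final system, let $\#X$ be the signed number of points of $X$ if $\dim X=0$, and zero otherwise. Property (i) is clear. A boundary face of a one dimensional cell is now empty unless all its factors have dimension zero, and then it is regular. So (ii) is Lemma \ref{one}(b). Finally, the modification of a cell depends only on the choices for it and for the cells below it. This gives (iii). \qed

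\section{Moduli spaces of discs: review}\label{discs}

Let $P$ be a point, an interval, a circle or a disc, and let $J_t$, $t\in P$, be a smooth family of compatible almost complex structures. Put $N=L\times P$. Let $\MM_{k+1}(\beta)$ be the space of stable $J_t$-holomorphic discs, $t\in P$, with $k+1$ cyclically ordered boundary marked points and with energy and Maslov index $\beta$. The evaluation maps $ev_i:\MM_{k+1}(\beta)\to N$ record $t$ as well. By Gromov compactness, the classes that occur generate a monoid $G$ as in Section \ref{review}.

\begin{theorem}\label{moduli}
The spaces $\MM_{k+1}(\beta)$ have Kuranishi structures, built from finite dimensional obstruction spaces, with the following properties.
\begin{enumerate}
\item The $ev_i$ are smooth, and $ev_0$ is weakly submersive on each stratum.
\item Apart from the locus over $\partial P$, the faces are compatibly identified with the fiber products over $N$ indexed by rooted ribbon trees. If $L$ is relatively spin, there are orientations for which the boundary formula has the signs of the $A_\infty$ relations.
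\item The isotropy group at $(\Sigma,\vec z,u)$ is its automorphism group. As a virtual representation, $TV-E$ is the index of the linearized Cauchy--Riemann operator, plus $TP$, plus the deformations of $(\Sigma,\vec z)$, minus the infinitesimal automorphisms of $(\Sigma,\vec z)$.
\item Such structures given over $\partial P$ extend over $P$, as products near $\partial P$.
\end{enumerate}
\end{theorem}

This is the analytic foundation of the rational theory. See \cite[Section 7.1 and Chapter 8]{FOOO09}, and \cite{FOOOI,FOOOII} for a detailed account that includes families. The extension in (4) is written out for an interval in \cite[Section 9]{FOOOII}. Its two parameter form is the one used in \cite[Section 7.2]{FOOO09}.

\section{The virtual codimension of the fixed loci}

\begin{prop}\label{index}
If all $J_t$ are spherically positive, then $\MM_{k+1}(\beta)$ is positive.
\end{prop}

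\begin{proof}
Let $\Gamma\ne1$ be a group of automorphisms of $(\Sigma,\vec z,u)$. An automorphism of a disc of finite order that fixes a boundary point is the identity. Starting from $z_0$, we see that $\Gamma$ fixes every disc component pointwise.

Let $S$ be a sphere component, attached at the node $o$ to the component $S'$ next closer to the discs. Put $c_S=c_1(M)[u|_S]$. Deform the linearized operator on the spheres equivariantly to a complex linear one. By Theorem \ref{moduli}(3), $TV-E$ is the sum of a trivial representation and $\bigoplus_S\theta_S$, where
\[
\theta_S=\bigl(\operatorname{Ind}\bar\partial_{u^*TM|_S}-T_{u(o)}M\bigr)-\operatorname{aut}(S,o)+T_oS'+T_oS\otimes T_oS' .
\]
The last two terms are the position of the node on $S'$ and its gluing parameter. By Riemann--Roch, $\dim_{\mathbb C}\theta_S=c_S-2+1+1=c_S$.

The stabilizer $\Gamma_S$ of $S$ acts on $S$ through a cyclic group of some order $m_S$. In a coordinate with $o=\infty$ we have $u|_S(z)=\bar u(z^{m_S})$. Invariant holomorphic sections descend to the quotient sphere, so the invariant part of the bracket has dimension $c_1(M)[\bar u]=c_S/m_S$.

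The space $\operatorname{aut}(S,o)$ is spanned by $\partial_z$ and $z\partial_z$. Its invariant part has dimension $2$ if $m_S=1$, and $1$ otherwise. The last two terms of $\theta_S$ contribute at most $2$ invariants. If $m_S>1$ they contribute at most $1$, because their ratio $T_oS$ is nontrivial. In both cases
\[
\dim_{\mathbb C}\theta_S^{\Gamma_S}\le c_S/m_S .
\]
Let $n_S$ be the number of components in the orbit of $S$. Summing over orbits gives
\begin{equation}\label{codim}
\dim_\R(TV-E)-\dim_\R(TV-E)^\Gamma\ \ge\ 2\sum_{[S]}(n_Sm_S-1)\,\frac{c_S}{m_S}.
\end{equation}
The integer $c_S/m_S$ is zero if $u|_S$ is constant and positive otherwise. So it suffices to find a nonconstant sphere with $n_Sm_S>1$.

Suppose there is none. By stability, a constant sphere carries at least two spheres farther from the discs. By induction from the outermost spheres, $\Gamma$ fixes three points on every constant sphere, and so fixes it pointwise. Then $\Gamma=1$, a contradiction.
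\end{proof}

\section{The filtered $A_\infty$ algebra over $\Z_2$ and $\Z$}

From now on all $J_t$ are spherically positive.

\subsection{Words and cells}\label{words}
Choose a Morse--Smale pair $(f,g)$ on $N$ that has Euclidean normal form near the critical points. If $P$ has boundary, we require that on a collar $\partial N\times[0,1)$ the metric is a product and $f=f|_{\partial N}+r^2/2$. The descending flow then preserves $N$ and $\partial N$. In this case we construct all spaces on the double of $N$ and use only the critical points in $N$, so that $\partial N$ contributes no faces.

Consider the compactified spaces of descending flow lines:
\begin{itemize}
\item $\sU_x$, from a free point to a critical point $x$;
\item $\sD_x$, from $x$ to a free point;
\item $\sT_{xy}$, from $x$ to $y$;
\item $\sH$, between two free points, of any length $\ell\in[0,\infty]$.
\end{itemize}
A free initial point is called an \emph{output}, and a free final point an \emph{input}. These spaces are manifolds with corners, their evaluation maps are smooth, and their faces are the products given by breaking, together with the face $\ell=0$ of $\sH$ \cite[Theorems 2.3 and following]{We}. Thus
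\begin{equation}\label{morse}
\begin{aligned}
\partial\sU_x&=\sum\pm\,\sU_y\times\sT_{yx},&\partial\sD_x&=\sum\pm\,\sT_{xy}\times\sD_y,\\
\partial\sT_{xz}&=\sum\pm\,\sT_{xy}\times\sT_{yz},&\partial\sH&=1-\sum\sU_x\times\sD_x,
\end{aligned}
\end{equation}
where $1$ is the diagonal of $N$. We orient the $\sD_x$ arbitrarily and coorient the $\sU_x$ accordingly. Spaces with an output are oriented relative to it and are composed by Koszul's rule.

We enlarge the charts to make the outputs submersive. Choose vector fields $\xi_1,\xi_2,\dots,\xi_b$ that span $TN$ outside the collar. In the collar they should span at least the directions of $\partial N$, and close to $\partial N$ they should be pulled back from $\partial N$. At each free end $q$, add a coordinate $v_a$ for every $a$ with $q\in\operatorname{supp}\xi_a$, together with the Kuranishi equation $v_a=0$. Replace the evaluation at $q$ by the image of $q$ under the time one flow of $\sum v_a\xi_a$. For $\sH$, do this only where $\ell\ge1$.

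Charts have been enlarged on closed sets, so we obtain regular K-spaces, and \eqref{morse} still holds. All outputs are now weakly submersive on each stratum. Indeed, on unbroken lines of $\sH$ this was already true, and in the collar the missing direction $\partial_r$ is tangent to the ascending manifolds.

Write $\sM_{k,\beta}$ for $\MM_{k+1}(\beta)$, with output $ev_0$ and inputs $ev_1,\dots,ev_k$, where $\beta\in G$ and $(k,\beta)\ne(0,0),(1,0)$. We define \emph{words} recursively: $\sU_x$ is a word, and if $Q,Q_1,\dots,Q_k$ are words, then so are
\[
\sH(Q)\qquad\text{and}\qquad\sM_{k,\beta}(Q_1,\dots,Q_k).
\]
A word determines a space, namely the fiber product in which each input is matched with the corresponding output. Different words are regarded as different even if their spaces are isomorphic or empty. The degree of $Q$ is $\dim N-\dim Q$.

Take as cells the $\sT_{xy}$ and the fiber products $\sD_x(Q)$. In a boundary face of a cell, a disc splits, or a letter $\sH$ shrinks to length zero, or a flow line breaks. The first two cases give one cell. The last cuts the tree into two cells. Deeper faces combine these degenerations.

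Shrinking or breaking an $\sH$ lowers the number of letters $\sH$. The other breakings change Morse indices monotonically, and discs of given total weight can split only a bounded number of times. So heights are finite and the cells form a system. They are positive by Proposition \ref{index}.

A \emph{datum} over $P$ consists of the family $J_t$, the Kuranishi structures, $(f,g)$, the $\xi_a$, and a regularization of this system.

\subsection{Construction of the algebra}
Let $A$ be the free $R$-module on the words of a datum. By \eqref{morse} and Theorem \ref{moduli}(2), each boundary face of a word $Q$ is a word $Q'$ or a product $Q'\times X$ of a word and a cell. Let $dQ$ be the signed sum of these faces, with $Q'\times X$ replaced by $(\#X)\,Q'$. Put
\[
\m_{1,0}=d,\qquad\m_{k,\beta}(Q_1,\dots,Q_k)=\sM_{k,\beta}(Q_1,\dots,Q_k)\quad\text{otherwise},
\]
with the sign conventions of \cite[Chapter 8]{FOOO09}. Let $C$ be the Morse cochain complex of $N$, and define
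\[
i(x)=\sU_x,\qquad p(Q)=\sum_x\#\sD_x(Q)\;x,\qquad h(Q)=\sH(Q).
\]

\begin{prop}\label{algebra}
$(A,\m)$ is a gapped filtered $A_\infty$ algebra, and $(i,p,h)$ is a contraction of $(A,d)$ onto $C$.
\end{prop}

\begin{proof}
Take the boundary of $Q$ twice, without yet counting cells. Each face of codimension two occurs twice, with opposite signs. Now replace the cells by their counts. The terms in which the second degeneration occurs in the word factor add up to $d^2Q$. In the other terms it occurs in the cell $X$ of a face $Q'\times X$, and for each such face they add up to zero by \eqref{stokes}. Hence $d^2=0$.

The remaining $A_\infty$ relations are the formula for $d\,\sM_{k,\beta}(Q_1,\dots,Q_k)$, whose faces come from a degeneration of some $Q_i$ or from a splitting of the first letter.

The cells $\sT_{yx}$ are regular, so their counts are the coefficients of the Morse differential. The formula for $\partial\sU_x$ therefore says that $i$ is a chain map. Equation \eqref{stokes} for the cells $\sD_x(Q)$ says that $p$ is a chain map. The formula for $\partial\sH$ gives $dh+hd=1-ip$. Finally, $\sD_x(\sU_y)$ is regular by the Morse--Smale condition. In dimension zero it is one point if $x=y$ and is empty otherwise. So $pi=1$.
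\end{proof}

Let $P$ be a point. By hypothesis $H=H^*(L;R)$ is free, so $C$ contracts onto $H$. Then (A1) gives a minimal structure $\m^J$ on $H^*(L;\Lambda^R_{0,\rm nov})$. If $H^*(L;\Z)$ has torsion, we still obtain a structure on the integral Morse complex.

\subsection{Invariance and functoriality}\label{invariance}
Let $P'$ be the boundary of $P$, an end point of an interval, or one of the arcs of a circle whose datum is glued from data on intervals. Suppose that our datum restricts to a datum $\dd'$ over $P'$, with algebra $A'$.

The descending flow and the $\xi_a$ preserve $N'=L\times P'$, and each disc lies over a single point of $P$. So a cell starting at a critical point of $N'$ lies entirely over $N'$. It is the corresponding cell of $\dd'$ if all its letters belong to $\dd'$, and is empty otherwise. Thus the cells of $\dd'$ form a subsystem, and we require the regularizations to agree on it.

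Define $r:A\to A'$ by sending a word to itself if all its letters belong to $\dd'$, and to zero otherwise. This map commutes with $d$. Indeed, if $Q$ has a letter foreign to $\dd'$, then in each of its faces either the word factor has a foreign letter or the cell factor is empty. If $Q$ has none, the faces that survive are its faces in $\dd'$, with the same counts. So $r$ is a strict homomorphism. It commutes with $i$, and hence induces the restriction $H^*(N;R)\to H^*(N';R)$.

A datum over $\partial P$ extends over $P$ whenever the family $J_t$ extends in $\JJ^{c_1>0}$. For the Kuranishi structures use Theorem \ref{moduli}(4). Extend $(f,g)$ by the prescribed formula on the collar and generically elsewhere. Cut off the given vector fields in the collar and add new ones in the interior. Finally apply Theorem \ref{count}(iii).

A path in $\JJ^{c_1>0}$, with data at its ends, therefore gives a datum on $[0,1]$. The restrictions $r_0,r_1$ to the ends are homotopy equivalences by (A2). Put
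\[
\Phi=r_1\circ r_0^{-1}.
\]
On minimal models this is an isomorphism, which proves Theorem \ref{main}(1).

\begin{lem}\label{loop}
The homotopy class of $\Phi$ depends only on the data at the ends and on the homotopy class of the path. Concatenation of paths corresponds to composition.
\end{lem}

\begin{proof}
Glue data on several intervals to a datum on a circle, and suppose that the loop $J_t$ is contractible. Extend the datum over a disc. For each vertex $v$, restrict from the disc to the circle, then to an adjacent arc, and then to $v$. This gives a homotopy equivalence $\rho_v$ that does not depend on the arc. For the arc from $v$ to $v'$ we have $\Phi\circ\rho_v\simeq\rho_{v'}$. So the composite of the maps $\Phi$ around the circle is homotopic to the identity. Reversing an arc inverts $\Phi$. Circles with two and three arcs now give the two assertions.
\end{proof}

In particular, the constant path from a datum to itself gives the identity class, since that class is invertible and idempotent.

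A symplectic diffeomorphism $\psi$ carries a datum $\dd$ for $J$ to a datum $\psi\dd$ for $\psi_*J$ with the same algebra. Let $\psi_*$ be this identification, followed by $\Phi$ for the constant path from $\psi\dd$ to the datum chosen for $\psi_*J$. Transport by $\psi$ commutes with $\Phi$, so Lemma \ref{loop} gives the composition law.

Let $\psi_t$ be an isotopy, constant near its ends. Take a datum for the constant path from $\dd$ to $\dd$, and transport it by $(x,t)\mapsto(\psi_t(x),t)$. The result is a datum for the path $\psi_{t*}J$, from $\psi_0\dd$ to $\psi_1\dd$, with the same algebra and the same restriction maps. Its $\Phi$ is therefore the identity class under the identifications with the algebra of $\dd$. By Lemma \ref{loop}, $\psi_{0*}$ and $\psi_{1*}$ agree up to homotopy when their targets are identified along $\psi_{t*}J$. This proves Theorem \ref{main}(2).

\subsection{The unit}
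\begin{lem}
The class $1=PD[L]$ is a unit of the associative algebra $(H,\m_{2,0})$.
\end{lem}

\begin{proof}
Add a letter $\sE$ with no input and with space $L$. Add two letters $\lambda_1,\lambda_2$ with one input and with space $L\times[0,1]$, both evaluations being the projection. Identify the face $0$ of each $\lambda_i$ with the diagonal, and the face $1$ with $\sM_{2,0}(\sE,\cdot)$, respectively $\sM_{2,0}(\cdot,\sE)$. This is possible because $\sM_{2,0}$ is a regular K-space with underlying manifold $L$; we use its charts over $[\frac12,1]$.

Extend the regularization to the new cells. Proposition \ref{algebra} applies to the larger module, so the inclusion of $A$ into it is a strict equivalence. There $\sE$ is a cycle, and the $\lambda_i$ are chain homotopies showing that it is a unit on cohomology. Also $p(\sE)$ is the sum of the local minima, which represents $1$.
\end{proof}

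Call a multilinear map on $H$ \emph{normalized} if it vanishes whenever one argument is $1$. A minimal structure is unital if all its components except $\m_{2,0}$ are normalized. A homomorphism is unital if its linear part preserves $1$ and its other components are normalized.

\begin{lem}\label{unit}
\begin{enumerate}
\item[(a)] A minimal structure for which $1$ is a unit of $\m_{2,0}$ is isomorphic to a unital one, by an isomorphism with linear part the identity.
\item[(b)] An isomorphism between unital minimal structures is homotopic to a unital one.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta$ be the Hochschild differential of $(H,\m_{2,0})$. Over any ground ring, the normalized cochains form a quasi-isomorphic subcomplex; see for instance \cite{La}. So a cochain whose differential is normalized becomes normalized after adding a coboundary.

(a) Suppose that the components of weight less than $w$, other than $\m_{2,0}$, are normalized. The $A_\infty$ relation in weight $w+1$ expresses $\delta\m_w$ through composites of these components. Hence $\delta\m_w$ is normalized, and $\m_w+\delta\eta$ is normalized for some $\eta$ of weight $w-1\ge1$. Conjugation by the coalgebra automorphism with components $\mathrm{id}\pm\eta$ replaces $\m_w$ by $\m_w+\delta\eta$ and preserves lower weights. The successive conjugations converge because the weights are discrete.

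(b) Given a homomorphism $\f$ and any $\eta$ with $\eta_{0,0}=0$, equation \eqref{homotopy} determines $\f'$ by induction on weight, and $\f'_{1,0}=\f_{1,0}$. This $\f'$ is a homomorphism. Indeed, the error in the homomorphism equation for $(\f,\eta,\f')$ lies in the third summand of the path algebra. Its part of lowest weight is killed by the differential $\m_{1,0}$ of that algebra, which is injective on the third summand.

The map $\f_{1,0}$ is an algebra isomorphism, so it preserves $1$. Suppose that the other components of $\f'$ of weight less than $w$ are normalized. The homomorphism equation in weight $w+1$ shows that $\delta\f'_w$ is normalized. The component $\eta_{w-1}$ enters $\f'_w$ as $\pm\delta\eta_{w-1}$ and does not affect lower weights. So we can choose the components of $\eta$ inductively to make $\f'$ unital.
\end{proof}

Replace $\m^J$ and $\psi_*$ according to this lemma. This proves Theorem \ref{main}(3) and preserves (1) and (2).

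\section{The case of rational coefficients}\label{comparison}

\subsection{The singular chain algebra: review}\label{rational}
Fix a bound $w_0$ on the weight. We recall the construction of \cite[Section 7.2]{FOOO09} modulo weight greater than $w_0$; a summary is given in \cite[Section 2.1]{KLZ}.

The Kuranishi structures are chosen so that $(ev_0,\dots,ev_k)$ is weakly submersive. For smooth singular simplices $\sigma_1,\dots,\sigma_k$ in $L$, one chooses a transversal multisection on $\sM_{k,\beta}(\sigma_1,\dots,\sigma_k)$, as close to the Kuranishi map as desired, and triangulates its zero set. The weighted top simplices define operations $\m^S_{k,\beta}$ on a complex $S$ of rational singular chains that computes $H^*(L;\Q)$. The choices have the following property.
\begin{enumerate}
\item[(C)] They restrict to the choices for the faces of the $\sigma_i$. On a face where a disc splits off, the component of the multisection belonging to that disc is the one chosen for it. Over each simplex $\sigma$ of its zero set, the remaining component and the triangulation are those chosen with $\sigma$ as an input.
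\end{enumerate}
Modulo weight greater than $w_0$, the algebra of \cite[Theorem A]{FOOO09} is isomorphic to the minimal model of $S$, by an isomorphism with linear part the identity. The simplices are treated there in finitely many generations. We take enough generations for the finite computation below.

We also quote the tool by which these choices are made, in the piecewise smooth form used in \cite[Section 7.2]{FOOO09}.
\begin{enumerate}
\item[(E)] \cite[Theorem A1.23 and Section A1.1]{FOOO09} A sufficiently small transversal multisection on the boundary of an oriented K-space, compatible at the corners, extends to a transversal multisection. In dimension one, the signed weighted number of boundary zeros vanishes.
\end{enumerate}

\subsection{Comparison below a given weight}
By Section \ref{invariance}, we may define $A$ using the same Kuranishi structures. Since $P$ is a point, every letter is now weakly submersive at its inputs. So we may add the simplices of $S$ as letters without inputs.

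Add also a letter $\Theta$ with one input and with space $L\times[0,1]$. It may be applied only to \emph{singular words}, that is, words in the simplices, the $\sM_{k,\beta}$ and $\Theta$. Evaluate singular words in $S$ by
\[
\varphi(\sigma)=\sigma,\quad
\varphi(\sM_{k,\beta}(Q_1,\dots,Q_k))=\m^S_{k,\beta}(\varphi Q_1,\dots,\varphi Q_k),\quad
\varphi(\Theta Q)=0,
\]
and put
\begin{equation}\label{theta}
d\,\Theta(Q)=Q-\varphi(Q)-\Theta(dQ).
\end{equation}
The face $1$ of $\Theta$ is the diagonal and gives the first term. We call the face $0$ \emph{frozen}; it is to give the second term.

Let $A^s\subset A^+$ be the rational spans of the singular words and of all words. By induction on words, $\varphi d=d\varphi$ and $d^2=0$ on $A^s$. Thus $\varphi:A^s\to S$ is a strict homomorphism. By \eqref{theta}, it forms a contraction together with $\Theta$ and the inclusion of $S$.

\begin{lem}\label{extend}
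Bound the number of letters $\sH$ and $\Theta$ in a word, and bound its total weight by $w_0$. If the multisections defining $S$ are small enough, then $\#$ extends to the new cells $\sD_x(Q)$ within these bounds. The extension has rational values, vanishes in nonzero dimension, and satisfies \eqref{stokes} with frozen faces read as in \eqref{theta}.
\end{lem}

\begin{proof}
Attach outer collars along all faces except the frozen faces and the faces of simplices. Perform the replacements of Section \ref{insert} for the old cells wherever they occur as factors. This is possible because an old cell contains neither $\Theta$ nor a simplex, so every direction incident to it has a collar. The old cells of dimension at most zero become regular, and we leave them unperturbed.

On the other cells we choose transversal multisections by induction, first on the number of letters $\sH$ and $\Theta$, and then from faces to cells. On a face that is not frozen, use the product of the choices for its factors.

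On the frozen face of a subword $\Theta(Q)$, the obstruction bundle splits as $E_Q\oplus E'$, where $E_Q$ belongs to the letters of $Q$. Erasing the letters $\Theta$ from $Q$ gives a simplex or a face of some $\sM_{k,\beta}(\sigma_1,\dots,\sigma_k)$. On $E_Q$ use the pullback of the multisection that defines $S$ on this space. Its zero set is a union of pieces $\sigma\times B$. Here $\sigma$ is a simplex of the given triangulation, and $B$ is a cube of parameters of collars and letters $\Theta$ inside $Q$. Over $\sigma\times B$, use on $E'$ the pullback of the multisection for the cell with $\sigma$ in place of $\Theta(Q)$. That cell has fewer letters $\Theta$ and has undergone the same replacements. Off the zero set of the $E_Q$ component, extend the $E'$ component arbitrarily, starting from the deepest corners.

These prescriptions agree at corners. If the two degenerations occur in separate parts of the word, both give the choice already made for the cell with both degenerations performed. Otherwise one freezes $\Theta(Q)$ and the other occurs inside $Q$. If the latter shrinks an inner $\Theta$, the prescription is independent of its parameter. If it freezes an inner $\Theta$, splits a disc or passes to a face of a simplex, agreement is exactly (C). So (E) applies.

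As in \cite[Section 7.2.3]{FOOO09}, neighborhoods of fiber products are taken to be fiber products of fixed neighborhoods. The smallness required therefore depends only on the finitely many shapes of words within the bounds, and not on the simplices.

Define $\#$ by the weighted number of zeros. On a frozen face of dimension zero, a piece with $\dim B>0$ contains no zeros, because its multisection is pulled back from a transversal one in negative dimension. The face therefore contributes zero if $Q$ contains a $\Theta$. Otherwise it contributes the count with $\varphi(Q)$ in place of $\Theta(Q)$. Now \eqref{stokes} follows from (E).
\end{proof}

Within these bounds, the proof of Proposition \ref{algebra} applies to $A^+$ and contracts it onto $C\otimes\Q$. We have strict homomorphisms
\[
S\xleftarrow{\ \varphi\ }A^s\hookrightarrow A^+\hookleftarrow A\otimes\Q .
\]
Apply (A1) to a contraction of $A^s$, through $S$, onto $H\otimes\Q$. We obtain a homomorphism $\mathfrak j:H\otimes\Q\to A^s$. Since $\varphi\mathfrak j$ is an equivalence, its source is a minimal model of $S$. Apply (A1) also to $A^+$, obtaining $\mathfrak p:A^+\to H\otimes\Q$. The structure on its target is $\m^J\otimes\Q$, before normalization, because the transfer formulas starting from $i$ stay in $A\otimes\Q$.

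Modulo weight greater than $w_0$, the formulas in (A1) and the identities among them involve only a bounded number of letters $\sH$ and $\Theta$. So for a large enough bound in Lemma \ref{extend}, the composite $\mathfrak p\mathfrak j$ is defined and is a homomorphism modulo that weight.

Its linear part sends a singular cycle $z$ to the class of $\sum_x\#\sD_x(z)\,x$. On the cells $\sD_x(\sigma)$, a multisection only deforms the evaluation map $\sD_x\times\sigma\to L\times L$ slightly, compatibly with faces. So this class pairs with each Morse cycle by its intersection number with $z$. The linear part is therefore the identity of $H^*(L;\Q)$.

\subsection{Completion of the proof}
Consider $\m^J\otimes\Q$ and the algebra of \cite[Theorem A]{FOOO09}. Let $I_w$ be the set of isomorphisms between them modulo weight greater than $w$ whose linear part is the identity. We have shown that every $I_w$ is nonempty.

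Let $\mathfrak g_w$ be the Lie algebra of degree zero coderivations of positive weight that commute with $\m^J$, all modulo weight greater than $w$. It is nilpotent and finite dimensional over $\Q$, and $I_w$ is a torsor under $\exp\mathfrak g_w$. For $w'>w$, the image of $I_{w'}$ in $I_w$ is an orbit of the exponential of the image of $\mathfrak g_{w'}\to\mathfrak g_w$. These subspaces decrease with $w'$, so they stabilize. Hence the images of the $I_{w'}$ stabilize, and $\varprojlim I_w\neq\emptyset$.

An element of this limit is an isomorphism of filtered $A_\infty$ algebras. By Lemma \ref{unit}(b) it can be taken unital, and then its inverse is unital too. This proves (4) and completes the proof of Theorem \ref{main}. \qed

\end{document}
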